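\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\numberwithin{equation}{thm}
\def\A{\mathrm{A}}
\def\ann{\operatorname{ann}}
\def\depth{\operatorname{depth}}
\def\e{\operatorname{e}}
\def\Hom{\operatorname{Hom}}
\def\lp{\mathrm{(LP)}}
\def\lpn#1{(\mathrm{LP}_{#1})}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Ideals isomorphic to trace ideals]{An elementary proof of the Kobayashi--Takahashi theorem on ideals isomorphic to trace ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Lindo and Pande, Kobayashi and Takahashi showed that the ideals of a commutative noetherian local ring are all isomorphic to trace ideals exactly when the ring is artinian Gorenstein, a one-dimensional hypersurface of multiplicity at most two, or factorial.
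This paper gives a short elementary proof of this theorem and of its non-local companions.
In positive depth, necessity comes from a single computation of the trace of a fractional ideal with two generators.
The proof also shows that only ideals generated by two elements need to be tested.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the class of commutative noetherian rings in which every ideal is isomorphic to a trace ideal.
Lindo and Pande \cite{LP} showed that the local rings all of whose ideals \emph{are} trace ideals are the artinian Gorenstein ones, and asked what happens when equality is relaxed to isomorphism.
Kobayashi and Takahashi \cite{KT} settled the question for local rings.
Goto, Isobe and Kumashiro \cite{GIK} independently studied the same condition for ideals containing a non-zerodivisor, and Mimouni \cite{Mi} later characterized it for domains of depth at most one in terms of divisoriality and the duals of maximal ideals.

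Our aim is to give a simpler proof of the three main theorems of \cite{KT} and of the resulting classification.
The first theorem covers the local rings of depth zero.

\begin{thm}[Kobayashi--Takahashi]\label{A}
If each non-zerodivisor of a commutative noetherian ring $R$ is a unit, then these five conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item The ring $R$ is Gorenstein and artinian.
\item All ideals of $R$ are trace ideals.
\item All principal ideals of $R$ are trace ideals.
\item All ideals of $R$ are isomorphic to trace ideals.
\item All principal ideals of $R$ are isomorphic to trace ideals.
\end{enumerate}
\end{thm}

In \cite{KT} this is reduced to the theorem of Lindo and Pande by a computation with endomorphisms and duals.
We observe that the socle argument of \cite[Theorem 3.5]{LP} can be run directly under the weakest hypothesis, so that no reduction is needed.
The second theorem concerns depth one.

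\begin{thm}[Kobayashi--Takahashi]\label{B}
For a commutative noetherian local ring $R$ of depth one, all ideals are isomorphic to trace ideals if and only if $R$ is a one-dimensional hypersurface of multiplicity at most two.
This is so whenever $\widehat R$ is a one-dimensional $(\A_n)$-singularity with $0\le n\le\infty$, and the converse holds when the residue field is algebraically closed of characteristic zero.
\end{thm}

The proof of the ``if'' part in \cite{KT} passes to the completion.
It uses the Gorenstein property of finite birational extensions \cite{GIK}, a theorem of Brennan and Vasconcelos \cite{BV} on closed ideals, canonical modules and Cohen's structure theorem.
Ours uses the classical bound on the number of generators of an ideal, a quadratic relation and a comparison of two lengths.
The third theorem has the longest proof in \cite{KT}.

\begin{thm}[Kobayashi--Takahashi]\label{C}
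For a commutative noetherian ring $R$ with no maximal ideal of height less than two, all ideals are isomorphic to trace ideals if and only if $R$ is a product of unique factorization domains.
\end{thm}

Kobayashi and Takahashi deduce Serre's condition $(\mathrm{S}_2)$ from the first two theorems, establish $(\mathrm{R}_1)$ through a series of depth and reflexivity arguments, and then compute the divisor class group.
We show directly that the primes of height one are principal, without using Theorem \ref{B}, normality, reflexive modules or class groups.
The new ingredient is Proposition \ref{key}, which also gives the ``only if'' part of Theorem \ref{B}.
As it involves only ideals with two generators, the classification comes with the additional condition (2) below.

\begin{cor}\label{D}
For a commutative noetherian local ring $R$, these three conditions are equivalent.
\begin{enumerate}[\rm(1)]
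\item All ideals of $R$ are isomorphic to trace ideals.
\item All ideals of $R$ generated by at most two elements are isomorphic to trace ideals.
\item The ring $R$ is artinian Gorenstein, or a one-dimensional hypersurface of multiplicity at most two, or a unique factorization domain.
\end{enumerate}
\end{cor}

Section 2 collects the formal properties of traces and proves Proposition \ref{key}.
Section 3 derives the results above.
The proofs rely only on textbook commutative algebra, for which we refer to \cite{Mats}; the other references serve as attribution.

\section{Traces and the prime divisors of principal ideals}

We first fix notation and terminology.

\begin{conv}
Rings are nonzero, commutative and noetherian.
The letter $R$ denotes a ring and $Q$ its total quotient ring.
For an $R$-submodule $X$ of $Q$ we put $R:X=\{q\in Q\mid qX\subseteq R\}$.
An ideal is \emph{regular} if it contains a non-zerodivisor.
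Over a local ring $(R,\m)$, the symbols $\ell$, $\nu$ and $\e$ stand for length, minimal number of generators and multiplicity.
Such a ring is a \emph{hypersurface} if $\nu(\m)-\depth R\le1$; it is then Cohen--Macaulay.
\end{conv}

\begin{dfn}
The \emph{trace} $\tr M$ of an $R$-module $M$ is the sum of the images of all homomorphisms $M\to R$, and ideals of this form are called \emph{trace ideals}.
Following \cite{KT}, we say that $R$ satisfies $\lp$ if all its ideals are isomorphic to trace ideals.
We say that $R$ satisfies $\lpn{n}$ if this holds for all ideals generated by at most $n$ elements.
\end{dfn}

The following facts are standard; compare \cite{L,LP}.

\begin{rem}\label{basic}
\begin{enumerate}[(1)]
\item
An ideal $T$ is a trace ideal if and only if $f(T)\subseteq T$ for all homomorphisms $f:T\to R$.
Hence a module $M$ is isomorphic to a trace ideal if and only if $M\cong\tr M$.
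\item
One has $\tr(R/J)=\ann J$ for each ideal $J$.
\item
Let $X$ be an $R$-submodule of $Q$ which contains a non-zerodivisor $a$ of $R$.
Each homomorphism $f:X\to R$ is multiplication by $f(a)/a$.
Hence $\tr X=(R:X)X$.
\item
The condition $\lpn{n}$ passes to localizations.
\end{enumerate}
\end{rem}

\begin{proof}
(1) If $T=\tr N$, then for each $g:N\to R$ the composite $fg$ is a homomorphism $N\to R$, so $f(g(N))\subseteq T$.
Conversely, the stated condition says that $T=\tr T$.
The last assertion follows since isomorphic modules have the same trace.

(2) The possible images of $1$ under homomorphisms $R/J\to R$ are the elements of $\ann J$.

(3) For $x=r/s\in X$ we have $saf(x)=f(ra)=rf(a)$.

(4) For a finitely generated module $M$, the formation of $\Hom_R(M,R)$, and hence of $\tr M$, commutes with localization.
An ideal with $n$ generators in a localization is extended from an ideal with $n$ generators in $R$.
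Now use (1).
\end{proof}

The next proposition is the heart of the paper.
Testing $\lp$ on a module $R+Rx$ is an idea taken from the proof of \cite[Theorem 3.6]{KT}, where it bounds the embedding dimension of a local ring of depth one.
We apply it at an arbitrary prime divisor $\p$ of a regular principal ideal, without localizing, and we exploit the freedom to multiply $x$ by any element outside $\p$.

\begin{prop}\label{key}
Assume that $R$ satisfies $\lpn2$.
Let $a\in R$ be a non-zerodivisor, and let $\p$ be an associated prime of $R/(a)$ which is not principal.
Then:
\begin{enumerate}[\rm(1)]
\item there are $c,d\in R$ with $\p=(c,d)$ and $\p^2=c\p$;
\item $\p$ is a maximal ideal.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $b\in R$ whose class in $R/(a)$ has annihilator $\p$, and put $y=b/a\in Q$.
Thus
\begin{equation}\label{p}
\p=\{r\in R\mid ry\in R\}.
\end{equation}
Take any $t\in R\setminus\p$ and set $X=R+Rty$.
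Since $\p$ is prime, \eqref{p} gives $R:X=\p$, and so $\tr X=\p X$ by Remark \ref{basic}(3).
As $X\cong aX=(a,tb)$, the hypothesis provides an isomorphism $X\to\tr X$.
By Remark \ref{basic}(3) it is multiplication by some $c\in R:X=\p$.
Its injectivity on $R\subseteq X$ shows that $c$ is a non-zerodivisor.
Putting $d=cty\in R$, we have
\begin{equation}\label{cd}
\p\subseteq\p X=\tr X=cX=(c,d).
\end{equation}

(1) Suppose $d\notin\p$.
By \eqref{cd}, any element of $\p$ has the form $rc+sd$ with $r,s\in R$.
Then $sd\in\p$, so $s\in\p$, and $sd=ct(sy)\in(c)$ by \eqref{p}.
This gives $\p=(c)$, contrary to assumption.
Hence $d\in\p$, and the inclusion in \eqref{cd} is an equality.
Therefore $\p=(c,d)$ and $\p^2=c\p X=c\p$.

(2) We now know that $\p=\tr X$ is a trace ideal.
Since $y\p\subseteq R$, Remark \ref{basic}(1) gives $y\p\subseteq\p$.
In particular $cy\in\p=cX$, and so $y\in X$.
Write $y=r+sty$ with $r,s\in R$.
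Then $(1-st)y\in R$, that is, $1-st\in\p$.
As $t\in R\setminus\p$ was arbitrary, $R/\p$ is a field.
\end{proof}

\section{Classification of the rings satisfying the Lindo--Pande condition}

We start with maximal ideals made up of zerodivisors.
The use of the socle and of Krull's intersection theorem in the next lemma follows the proof of \cite[Theorem 3.5]{LP}.

\begin{lem}\label{soc}
Assume that $R$ satisfies $\lpn1$.
If a maximal ideal $\m$ consists of zerodivisors, then $R_\m$ is artinian and Gorenstein.
\end{lem}

\begin{proof}
The ideal $\m$ is an associated prime of $R$.
By Remark \ref{basic}(4) we may assume that $(R,\m)$ is local.
As $R/\m$ is isomorphic to a principal ideal, we get $R/\m\cong\tr(R/\m)=\ann\m$.
Thus the socle $\ann\m$ is the unique simple submodule of $R$.
For $0\ne x\in R$ we have
$$
(x)\cong\tr(R/\ann x)=\ann(\ann x)\supseteq\ann\m,
$$
so $(x)$ has a simple submodule.
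Consequently every nonzero ideal contains $\ann\m$.
Since $\bigcap_n\m^n=0$, some power of $\m$ is zero.
Hence $R$ is artinian with simple socle, and so it is Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
An artinian Gorenstein ring $R$ is self-injective, so each homomorphism from an ideal to $R$ is multiplication by an element of $R$.
Thus (1) implies (2) by Remark \ref{basic}(1).
Clearly (2) implies (3) and (4), and each of these implies (5).
Finally, (5) implies (1) by Lemma \ref{soc}, which applies to every maximal ideal.
\end{proof}

We turn to depth one.
The next lemma is classical and belongs to the theory of stable ideals of Bass \cite{B} and Sally and Vasconcelos \cite{SV}; see also \cite[Section 2]{O}.
We include its proof.

\begin{lem}\label{two}
Let $(R,\m)$ be a one-dimensional Cohen--Macaulay local ring with $\e(R)\le2$, and let $I$ be an ideal.
\begin{enumerate}[\rm(1)]
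\item
One has $\nu(I)\le2$. If $I$ is not regular, then it is principal.
\item
If $I$ is regular, then $I=aS$ for a non-zerodivisor $a\in I$ and a subring $S$ of $Q$ of the form $R+Rx$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The multiplicity $\e(M)=\lim_n\ell(M/\m^nM)/n$ is additive on short exact sequences of finitely generated modules \cite[Theorem 14.6]{Mats}.
We recall why $\nu(I)\le\e(I)$.
Passing to $R[z]_{\m R[z]}$ changes neither number, so we may take the residue field to be infinite.
Then $\m$ has a principal reduction $(h)$, which can replace $\m$ in computing multiplicities \cite[Theorems 14.13 and 14.14]{Mats}.
As $h$ is a non-zerodivisor, $\e(I)=\lim_n\ell(I/h^nI)/n=\ell(I/hI)\ge\nu(I)$.

It follows that $\nu(I)\le2-\e(R/I)\le 2$.
If $I$ is not regular, then it lies in a minimal prime, so $\e(R/I)\ge1$ and $\nu(I)\le1$.

(2) Write $I=(a,b)$.
Since $\nu(I^2)\le2$ by (1), there is a relation
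$$
ua^2+vab+wb^2=0
$$
in which at least one of $u,v,w\in R$ is a unit.
We may assume that $w$ is a unit.
Indeed, if $u$ is a unit, interchange $a$ and $b$.
If $u,w\in\m$, use the generators $a-b$ and $b$, for which the coefficient of $b^2$ becomes the unit $u+v+w$.
Now $b^2\in aI$, and so $I^2=aI$.
As $I^2$ is regular, $a$ is a non-zerodivisor.
The module $S=a^{-1}I=R+R(b/a)$ satisfies $S^2=S$, so it is a subring of $Q$.
\end{proof}

A one-dimensional \emph{$(\A_n)$-singularity} is a ring isomorphic to $k[\![x,y]\!]/(x^2+y^{n+1})$ for some field $k$.
For $n=0$ this is a power series ring in one variable, and for $n=\infty$ it is understood to be $k[\![x,y]\!]/(x^2)$.
The following statement contains Theorem \ref{B}.

\begin{thm}\label{one}
For a local ring $(R,\m,k)$ of depth one, conditions {\rm(1)--(4)} below are equivalent and follow from {\rm(5)}.
They imply {\rm(5)} when $k$ is algebraically closed of characteristic zero.
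\begin{enumerate}[\rm(1)]
\item $R$ satisfies $\lp$.
\item $R$ satisfies $\lpn2$.
\item $R$ is a one-dimensional hypersurface and $\e(R)\le2$.
\item $\widehat R$ satisfies $\lp$.
\item $\widehat R$ is a one-dimensional $(\A_n)$-singularity, where $0\le n\le\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\implies$(2) is trivial.

(2)$\implies$(3):
Take a non-zerodivisor $a\in\m$.
Since $R$ has depth one, $\m$ is an associated prime of $R/(a)$.
Hence $\m=(c,d)$ and $\m^2=c\m$ for some $c,d$: this is clear if $\m$ is principal, and is Proposition \ref{key}(1) otherwise.
From $\m^2\subseteq(c)$ we get $\dim R=1$.
From $\m^{n+1}=c^n\m$ we get $\nu(\m^{n+1})\le2$ for all $n\ge0$.
Thus $R$ is a hypersurface and $\e(R)\le2$.

(3)$\implies$(1):
Let $I$ be an ideal, and suppose first that it is not regular.
Then $\ann I\ne0$, so $T=\ann(\ann I)$ is not regular either.
By Lemma \ref{two}(1) the ideals $I$ and $T$ are principal.
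They have the same annihilator, and therefore $I\cong T=\tr(R/\ann I)$.

Suppose next that $I$ is regular, and write $I=aS$ as in Lemma \ref{two}(2).
The ideal $C=R:S$ contains $a$ and satisfies $CS=C$, so $C=\tr S$ by Remark \ref{basic}(3).
Apply Lemma \ref{two}(2) again to write $C=cS'$.
From $cS\subseteq CS=cS'$ we get $S\subseteq S'$.
The cyclic module $S/R$ has annihilator $C$, while the cyclic module $S'/R$ is killed by $C$, because $CS'=cS'S'=C\subseteq R$.
Hence
$$
\ell(S'/R)\le\ell(R/C)=\ell(S/R),
$$
and these lengths are finite since $C$ is regular.
Thus $S=S'$, and $I\cong S\cong cS=C=\tr S$.

Depth, dimension, embedding dimension and multiplicity are unchanged by completion.
This gives (5)$\implies$(3).
It also gives (3)$\iff$(4), by the equivalence (1)$\iff$(3) for $\widehat R$.

(3)$\implies$(5), for $k$ algebraically closed of characteristic zero:
This is the usual normal form of a double point.
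By Cohen's structure theorem, $\widehat R\cong k[\![x,y]\!]/(f)$, where $f$ has order $\e(R)$.
If the order is one, then $\widehat R$ is of type $(\A_0)$.
If it is two, a linear change of variables makes $x^2$ occur in $f$.
By Weierstrass preparation and completing the square, we may take $f=x^2+g(y)$.
Either $g=0$, or $g$ is $y^{n+1}$ times a unit of $k[\![y]\!]$ for some $n\ge1$.
In the latter case the unit has an $(n+1)$st root, which we absorb into $y$.
\end{proof}

It remains to treat higher dimensions.
The next statement contains Theorem \ref{C}.

\begin{thm}\label{high}
Among the following conditions, the implications {\rm(3)}$\implies${\rm(1)}$\implies${\rm(2)} always hold.
If no maximal ideal of $R$ has height less than two, then {\rm(2)}$\implies${\rm(3)} holds as well.
\begin{enumerate}[\rm(1)]
\item $R$ satisfies $\lp$.
\item $R$ satisfies $\lpn2$.
\item $R$ is a product of unique factorization domains.
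\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\implies$(2) is trivial.

(3)$\implies$(1):
The product is finite since $R$ is noetherian.
Ideals and homomorphisms decompose along the factors, so we may assume that $R$ is a unique factorization domain.
The zero ideal is a trace ideal.
Dividing the generators of a nonzero ideal by their greatest common divisor, we obtain an isomorphic ideal $J$ whose generators have no common prime factor.
By Remark \ref{basic}(3), a homomorphism $f:J\to R$ is multiplication by a fraction $r/s$, which we take in lowest terms.
Then $s$ divides all the generators of $J$, so it is a unit and $f(J)\subseteq J$.
Thus $J$ is a trace ideal.

(2)$\implies$(3):
We first note that \emph{every regular prime ideal $\p$ of height one is principal}.
Indeed, if $a\in\p$ is a non-zerodivisor, then $\p$ is minimal over $(a)$ and hence associated to $R/(a)$.
As $\p$ is not maximal, it is principal by Proposition \ref{key}(2).

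Let $\m$ be a maximal ideal.
Since $R_\m$ is not artinian, $\m$ contains a non-zerodivisor $a$ by Lemma \ref{soc}.
A prime $\p\subseteq\m$ minimal over $(a)$ has height one by the principal ideal theorem, so $\p=(c)$ for some $c$.
Choose a prime $\q\subsetneq\p$.
As $\q\subseteq(c)$ and $c\notin\q$, we have $\q=c\q$.
Nakayama's lemma gives $\q R_\m=0$, which means that $R_\m$ is a domain.

Therefore $R$ is reduced, and each maximal ideal contains only one minimal prime.
By the Chinese remainder theorem, $R$ is a finite product of domains.
In a reduced ring all primes of height one are regular ideals, so all primes of height one are principal in $R$, and hence in each factor.
A noetherian domain with this property is a unique factorization domain \cite[Theorem 20.1]{Mats}.
\end{proof}

The classification of local rings now follows.

\begin{proof}[Proof of Corollary \ref{D}]
Theorems \ref{A}, \ref{one} and \ref{high} show that the three kinds of rings in (3) satisfy (1), and (1) trivially implies (2).
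Assume (2).
If $\depth R=0$, then $R$ is artinian Gorenstein by Lemma \ref{soc}.
If $\depth R=1$, then $R$ is a one-dimensional hypersurface of multiplicity at most two by Theorem \ref{one}.
If $\depth R\ge2$, then $\dim R\ge2$, and the local ring $R$ is a unique factorization domain by Theorem \ref{high}.
\end{proof}

\end{document}
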